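\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[]{Finiteness of extremal characters of vertex operator algebras in arbitrary rank}
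\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grady, Lam, Tener, and Yamauchi showed that extremal vertex operator algebras (VOAs) with two simple modules have finitely many character vectors.
We prove a finiteness theorem for any number of simple modules and any Wronskian index.
Fix a modular tensor category whose twists contain no coset of the $p$-th roots of unity, for any prime $p$.
Then its realizations by strongly rational VOAs with positive conformal dimensions and bounded Wronskian index have bounded central charge and finitely many character vectors.
For VOAs with independent characters, the same holds whenever the category has no fermion and no non-trivial simple object of twist $1$.
The proof compares the integrality of the characters with the expansion of their differential equation at large central charge.
\end{abstract}

\maketitle

\section{Introduction}

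Mathur, Mukhi, and Sen \cite{MMS88} proposed to classify rational chiral conformal field theories according to two integers: the number $n$ of independent characters, and the Wronskian index $\ell$.
For fixed $n$ and $\ell$ the characters solve a modular linear differential equation (MLDE) drawn from a finite-dimensional family, and one searches this family for solutions with non-negative integer coefficients.
Nothing in this procedure bounds the central charge, and a basic question is whether the search comes to an end.

We study this question for strongly rational vertex operator algebras (VOAs).
The representation category $\Rep(V)$ of such a VOA is a modular tensor category \cite{Hua08}.
A simple module $M_j$ with lowest conformal dimension $h_j$ has twist $\theta_j = e^{2\pi i h_j}$.
Following Tener and Wang \cite{TW17}, we assume that $V$ is \emph{positive}, meaning that $c>0$ and that $h_j>0$ whenever $M_j \not\cong V$.
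Choose simple modules $V=M_0,\ldots,M_{n-1}$ whose characters form a basis for the span of all of the characters.
The Wronskian index
\begin{equation}\label{eqn: ell}
\ell = \binom{n}{2} + \frac{nc}{4} - 6\sum_{j=0}^{n-1} h_j
\end{equation}
is a non-negative integer \cite{MMS88,Mas07}, and a non-holomorphic VOA is called \emph{extremal} if $\ell<6$.
If there are several choices of basis, any one may be used in what follows.

Grady, Lam, Tener, and Yamauchi \cite{GLTY20} classified the character vectors of extremal VOAs with two simple modules.
There are 15, of which 13 belong to positive VOAs.
The main step in their proof is a bound on the central charge, and they proposed extending it to higher rank.
Some hypothesis is needed for this, as the affine VOAs $B_{k,1}$ have three simple modules and are extremal for every $k$ \cite{TW17}.
The categories in these examples contain a \emph{fermion}, that is, a simple object $\psi$ with $\psi\boxtimes\psi\cong \mathbf{1}$ and twist $-1$.

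We say that $V$ has \emph{independent characters} if the only linear relations among its characters are those which equate the character of a module with that of its dual.

\begin{maintheorem}
Let $\cC$ be a modular tensor category and let $\ell_0\ge0$.
Consider the positive strongly rational VOAs with $\Rep(V)\cong\cC$ and $\ell\le\ell_0$.
\begin{enumerate}
\item Suppose that there is no prime $p$ for which the set of twists of $\cC$ contains a coset of the group of $p$-th roots of unity.
Then these VOAs have bounded central charge and finitely many character vectors.
\item Suppose that $\cC$ has no fermion and no non-trivial simple object of twist $1$.
Then the same is true of those VOAs which have independent characters.
\end{enumerate}
\end{maintheorem}

This is proved as Theorem \ref{thm: main}.
Part (1) applies to every category of rank two or three which does not have Ising fusion rules \cite{RSW09}, and for example to the category of $A_{1,k}$ whenever $k+2$ is odd and square-free.
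There are finitely many modular tensor categories of each rank \cite{BNRW16}.
Thus part (2) shows that, for each rank and each $\ell$, there are finitely many character vectors of positive VOAs with independent characters and no non-vacuum simple module of conformal dimension in $\frac12\Z$.

We also describe what happens when a fermion is allowed in part (2).
If $c\to\infty$, then along a subsequence each ratio $h_j/c$ tends to $0$ or to $\frac18$, exactly as for $B_{k,1}$ (Theorem \ref{thm: fermion}).

Our bounds on $c$ are not explicit.
We do not settle the case of categories which have both a non-trivial simple object of twist $1$ and a full coset of twists, such as doubles of finite groups, although the central step (Theorem \ref{thm: complement}) holds for every $\cC$.

Earlier classifications concern small $n$.
Two characters are treated in \cite{MNS18,CM19,GLTY20,MR23}, and Franc and Mason \cite{FM20} used hypergeometric series to study three characters with $\ell=0$.
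Kaidi, Lin, and Parra-Martinez \cite{KLP21} listed solutions with up to five characters, in a range of central charges, when the MLDE is determined by its exponents; see \cite{GS26,DM26} for recent developments.
For larger $n$ or $\ell$ the MLDE has accessory parameters and apparent singularities, and we know of no earlier bound on $c$ which applies to arbitrary $n$.
Our theorem may be compared with the non-existence of extremal codes and lattices in large dimension \cite{MOS75}.

The proof does not solve the MLDE.
In a sequence with $c\to\infty$, call a module \emph{light} if $h_j=o(c)$.
Treating $1/c$ as a small parameter, we approximate the differential operator which annihilates the light characters by operators with algebraic coefficients.
Approximations with $O(s)$ poles have error roughly $(s/c)^s$.
For power series with integer coefficients this is so accurate that it forces the MLDE to have an exact algebraic factor of low degree.
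We then translate the existence of this factor into linear algebra, and show that it is incompatible with the modular data.

Several ingredients are classical.
Our truncation of a divergent expansion is of the kind used in adiabatic theory \cite{Nen93}.
The use of a small integer determinant follows \cite{Dwo60,BP89}, and the degree of a subspace with respect to several filtrations is as in \cite{FW94}.
The Wronskian argument for four-point functions goes back to \cite{MMS89}.

In Section \ref{sec: 2} we recall the necessary facts about modular tensor categories and prove two estimates for positive VOAs.
In Section \ref{sec: 31} we introduce balanced subspaces and state Theorem \ref{thm: complement}.
Sections \ref{sec: 32}--\ref{sec: 34} contain the analysis of the MLDE, and Section \ref{sec: 35} the arithmetic argument.
In Section \ref{sec: 4} we draw the consequences for $\cC$ and obtain the main theorem.

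\section{Modular tensor categories and conformal dimensions}\label{sec: 2}

A VOA is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational, and $C_2$-cofinite.
Throughout, $V$ is a positive strongly rational VOA with category $\cC$, and we put
$$
m=c/24, \qquad q=e^{2\pi i\tau}, \qquad \ch_j(\tau)=\operatorname{Tr}_{M_j}q^{L_0-m}.
$$
We write $\Irr$ for the set of simple objects and $M_{j'}=M_j'$ for the dual of $M_j$.

By \cite{Zhu96,Hua08,DLN15} we have
$$
\ch_j(\tau+1)=e^{-2\pi i m}\theta_j\ch_j(\tau), \qquad \ch_j(-1/\tau)=\sum_{k\in\Irr} S_{jk}\ch_k(\tau),
$$
where $S$ is the normalized $S$ matrix of $\cC$.
Positivity implies that $S_{0j}>0$, and that $d_j=S_{0j}/S_{00}$ is both the categorical and the Frobenius--Perron dimension of $M_j$ \cite{DJX13,DLN15}.
The Verlinde formula then gives $|S_{jk}|\le d_jS_{0k}$.
The category determines $c$ mod $8$, and the characters are invariant under a principal congruence subgroup $\Gamma(N)$ with $N$ depending only on $\cC$ \cite{DLN15}.
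We take $N\ge4$ even, and put $G=\SL(2,\Z)/\pm\Gamma(N)$.
We also write $S$ and $T$ for the usual generators of $\SL(2,\Z)$.

We need two further facts about $\cC$.
First, let $\cL$ be a fusion subcategory and let $\cL'$ be its centralizer, consisting of the objects which braid trivially with $\cL$.
By \cite{Mug03} we have $\cL''=\cL$, and
\begin{equation}\label{eqn: muger}
\sum_{j\in\cL}d_jS_{jk}=\begin{cases} S_{00}\,d_k\dim\cL & \text{if } k\in\cL',\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Second, let $N_a$ be the operator of fusion with $M_a$ on $\C^{\Irr}$, and let $(e_j)$ be the standard basis.
Every conjugate of $N_a$ under $\SL(2,\Z)$ sends $e_j$ into
\begin{equation}\label{eqn: curve}
\Span\{e_l : M_l\subset M_a^{\boxtimes k}\boxtimes M_j \text{ for some } k\in\Z\},
\end{equation}
where negative powers denote powers of the dual.
Indeed, in the topological field theory of $\cC$ \cite[Ch.~IV]{Tur94}, the vector $e_j$ is the solid torus with core labelled $j$, and $N_a$ inserts a longitude labelled $a$.
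A conjugate of $N_a$ inserts another simple closed curve, which winds some number $k$ of times around the solid torus.
The resulting link is the closure of an endomorphism of $M_a^{\boxtimes k}\boxtimes M_j$, which gives \eqref{eqn: curve}.

We now prove two auxiliary estimates whose constants depend only on $\cC$.

\begin{lemma}\label{lem: growth}
For $y\ge1$ and $j\in\Irr$ we have $\ch_j(iy)\le 2d_j\exp(2\pi my+4\pi m/y)$.
\end{lemma}
\begin{proof}
Let $h\ge1$, and define a pairing on $V_h$ by $v_{(2h-1)}a=\kappa(v,a)\mathbf{1}$.
The space $V_h$ is the direct sum of the derivatives of the spaces of quasi-primary vectors of weights $1,\ldots,h$.
Quasi-primary vectors of different weights have zero two-point function, and in equal weight $k$ the two-point function is $\pm(w-z)^{-2k}$ times the invariant form.
Differentiating shows that $\kappa$ is non-degenerate.

Suppose that $\sum a_i\otimes b_i\in V_h\otimes V_h$ and that all components of $\sum Y(a_i,z)b_i$ of weight at most $4h$ vanish, so that this series is $O(z^{2h+1})$.
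For $v\in V_h$ and $\phi\in V_h^*$, rationality of products \cite{FHL93} gives
$$
\sum_i\langle\phi,Y(v,w)Y(a_i,z)b_i\rangle=\frac{P(w,z)}{w^{2h}z^{2h}(w-z)^{2h}}
$$
with $P$ a homogeneous polynomial of degree $4h$.
Since $z^{4h+1}$ divides $P$, we have $P=0$.
The coefficient of $(w-z)^{-2h}$ is $\sum\kappa(v,a_i)\langle\phi,b_i\rangle$, and so $\sum a_i\otimes b_i=0$.
As $L_{-1}$ is injective in positive weight, it follows that
$$
(\dim V_h)^2\le\dim V_{\le4h}\le5h\dim V_{4h}.
$$
Thus the numbers $u_h=\dim V_h/(20h)$ satisfy $u_h^2\le u_{4h}$.

Modular invariance and positivity give $\ch_0(iy)\le C_Ve^{2\pi m/y}$ for $y\le1$, with $C_V$ depending on $V$.
Taking $y=\sqrt{m/h}$ gives $u_h\le C_Ve^{4\pi\sqrt{mh}}$ for $h\ge m$.
Apply this to the right-hand side of $u_h^{2^k}\le u_{4^kh}$ and let $k\to\infty$.
We obtain $\dim V_h\le20h\,e^{4\pi\sqrt{mh}}$ for all $h\ge1$.
Since $4\pi\sqrt{mh}\le\pi yh+4\pi m/y$ and $\sum_{h\ge1}20he^{-\pi h}<1$, the lemma follows for $j=0$.
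In general,
$$
\ch_j(iy)=\sum_kS_{jk}\ch_k(i/y)\le d_j\sum_kS_{0k}\ch_k(i/y)=d_j\ch_0(iy). \qedhere
$$
\end{proof}

\begin{lemma}\label{lem: fusion}
Let $M_l\subset M_i\boxtimes M_j$ with all three modules simple.
Let $\mu\le h_j$ be a lower bound for the conformal dimensions occurring in $M_i\boxtimes M_j$ and in $M_i'\boxtimes M_j$.
Then
$$
h_l-\mu\le C(h_i+h_j-\mu+1),
$$
where $C$ depends only on $\cC$.
\end{lemma}
\begin{proof}
Choose lowest weight vectors $a,a',b,b'$ in $M_i,M_i',M_j,M_j'$ with $\langle a',a\rangle=\langle b',b\rangle=1$.
A morphism $M_i'\boxtimes(M_i\boxtimes M_j)\to M_j$ determines a product of intertwining operators, and hence a function
$$
\langle b',\cY_1(a',1)\cY_2(a,z)b\rangle, \qquad 0<z<1.
$$
Let $\cF$ be the space of these functions.
Its dimension $e$ is bounded in terms of $\cC$.
By the convergence, associativity, and commutativity of intertwining operators \cite{Hua05}, the functions in $\cF$ continue analytically over $\C\setminus\{0,1\}$, and $\cF$ is stable under monodromy.
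Moreover, they have expansions in powers of $z$, $1-z$, and $1/z$, with exponents at least
$$
\mu-h_i-h_j, \qquad -2h_i, \qquad \mu+h_i-h_j,
$$
respectively.

Let $\pi$ be an idempotent endomorphism of $M_i\boxtimes M_j$ with image $M_l$.
Let $f\in\cF$ correspond to $1\boxtimes\pi$ followed by the evaluation of $M_i'$ on $M_i$.
This morphism factors through $M_i'\boxtimes M_l$, so $f=O(z^{h_l-h_i-h_j})$.
At $z=1$, the function $f$ is a sum over the simple summands $M_k$ of $M_i'\boxtimes M_i$.
The coefficient of the vacuum summand is a non-zero multiple of the partial trace of $\pi$, which is $d_l/d_j\ne0$.
This summand therefore contributes a non-zero multiple of $(1-z)^{-2h_i}$.
The others have exponents at least $h_k-2h_i>-2h_i$, so $f\ne0$.

Complete $f$ to a basis of $\cF$.
The leading exponents of its Wronskian in $z$, $1-z$, and $1/z$ are at least
$$
h_l-\mu+e(\mu-h_i-h_j)-\tbinom e2, \qquad -2eh_i-\tbinom e2, \qquad e(\mu+h_i-h_j)+\tbinom e2.
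$$
The Wronskian is a non-zero polynomial times powers of $z$ and $1-z$, so its three leading exponents have non-positive sum.
Hence $h_l-\mu\le2e(h_i+h_j-\mu)+\binom e2$.
\end{proof}

\section{Characters of VOAs with large central charge}\label{sec: 3}

\subsection{Wronskians and balanced subspaces}\label{sec: 31}

Fix an arbitrary modular tensor category $\cC$ and a number $\ell_0$.
From here until Section \ref{sec: 43}, we suppose given a sequence of positive strongly rational VOAs with
$$
\Rep(V)\cong\cC, \qquad \ell\le\ell_0, \qquad m\to\infty.
$$
We suppress the index of the sequence.
Limits and the symbols $O(\cdot)$, $o(\cdot)$ in estimates refer to this sequence, and $C$ denotes a constant which is independent of $V$ and may change from line to line.

After passing to a subsequence, the objects $M_0,\ldots,M_{n-1}$ used in \eqref{eqn: ell} do not vary.
Put $X_j=\ch_j$ and $\alpha_j=h_j-m$, so that $\alpha_j\in\frac1N\Z$ and $X_j\in q^{\alpha_j}\Z[[q]]$.
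We have $\alpha_j\ge\alpha_0=-m$ and
\begin{equation}\label{eqn: sum}
\sum_{j=0}^{n-1}\alpha_j=\frac{n(n-1)}{12}-\frac\ell6=O(1).
\end{equation}
We may therefore assume that $\alpha_j/m\to a_j$, where
$$
-1=a_0=\cdots=a_{r-1}<a_r\le\cdots\le a_{n-1}, \qquad \sum a_j=0.
$$
In particular $1\le r<n$.
We call $M_j$ and $X_j$ \emph{light} if $j<r$, and \emph{heavy} otherwise.

Let $H$ be the span of the characters.
The group $G$ acts on $H$ on the right by $(f|\gamma)(\tau)=f(\gamma\cdot\tau)$.
Let $H^t=\Span\{X_j:a_j\ge t\}$, and let $K=H^{a_r}$ be the span of the heavy characters.

For a subspace $E\subset H$, consider the sets $I\subset\{0,\ldots,n-1\}$ such that $E$ is complementary to $\Span\{X_j:j\notin I\}$.
Let $\alpha(E)$ and $a(E)$ be the minima of $\sum_{j\in I}\alpha_j$ and $\sum_{j\in I}a_j$ over these sets.
Row reduction shows that
\begin{equation}\label{eqn: weight}
a(E)=-\dim E+\int_{-1}^\infty\dim(E\cap H^t)\,dt.
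\end{equation}
We define
$$
\deg E=\sum_{\gamma\in G}a(E|\gamma),
$$
and call $E$ \emph{balanced} if $\deg E=0$.
The values of $\deg$ lie in a finite set which is independent of $V$.

Let $W_E$ be the Wronskian of a basis of $E$ with respect to $q\frac{d}{dq}$.
Let $z(E)$ be the number of its zeros on $\Gamma(N)\backslash\bbH$, counted with multiplicity.
We write $\ord$ for the leading exponent of a series in $q$.
A basis whose members have distinct orders will be called an \emph{echelon basis}.
The sum of these orders is $\ord W_E$.

\begin{lemma}\label{lem: valence}
We have $z(H)=O(1)$.
Uniformly in the subspace $E\subset H$,
$$
\ord W_E=m\,a(E)+o(m), \qquad z(E)=-m\deg E+o(m).
$$
\end{lemma}
\begin{proof}
If $\dim E=k$, then $W_E$ is a weakly holomorphic modular form of weight $k(k-1)$ for $\Gamma(N)$.
The valence formula reads
\begin{equation}\label{eqn: valence}
z(E)+\sum_{\gamma\in G}\ord W_{E|\gamma}=|G|\,\frac{k(k-1)}{12}.
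\end{equation}
Expanding $W_E$ in Wronskians of the $X_j$ gives $\ord W_E\ge\alpha(E)$.
For $E=H$, equations \eqref{eqn: sum} and \eqref{eqn: valence} now give $z(H)\le|G|\ell/6$ and $\ord W_H\le\sum\alpha_j+\ell/6$.

Let $I$ attain the minimum defining $\alpha(E)$.
An echelon basis of $E$, together with the $X_j$ for $j\notin I$, is a basis of $H$.
Hence $\ord W_H\ge\ord W_E+\sum_{j\notin I}\alpha_j$, and so $\ord W_E\le\alpha(E)+\ell/6$.
Since $\alpha(E)=m\,a(E)+o(m)$, the first formula follows, and \eqref{eqn: valence} gives the second.
\end{proof}

Since $z(E)\ge0$, we may discard finitely many members of the sequence and assume that $\deg E\le0$ for every $E$.

\begin{lemma}\label{lem: lattice}
If $E_1$ and $E_2$ are balanced, then so are $E_1+E_2$ and $E_1\cap E_2$, and
$$
(E_1+E_2)\cap K=(E_1\cap K)+(E_2\cap K).
$$
\end{lemma}
\begin{proof}
The space $(E_1+E_2)\cap H^t$ contains $(E_1\cap H^t)+(E_2\cap H^t)$.
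By \eqref{eqn: weight}, this gives
$$
a(E_1+E_2)+a(E_1\cap E_2)\ge a(E_1)+a(E_2).
$$
Sum this inequality over the translates of $E_1$ and $E_2$ by $G$.
The right-hand side becomes zero, and the left-hand side becomes a sum of two non-positive degrees.
Thus both degrees vanish, and the inclusion above is an equality for almost every $t>-1$.
Finally, $H^t=K$ for $-1<t\le a_r$.
\end{proof}

The rest of Section \ref{sec: 3} is devoted to the following theorem.

\begin{theorem}\label{thm: complement}
After passing to a subsequence, there is for each $V$ a balanced subspace $F$ with $H=F\oplus K$.
\end{theorem}

\subsection{The limit of the differential equation}\label{sec: 32}

We use the coordinate and the derivation
$$
x=\frac{E_4^3-E_6^2}{1728E_4^3}=q-744q^2+\cdots, \qquad \partial=x\frac{d}{dx}=\frac{E_4}{E_6}\,q\frac{d}{dq}.
$$
Both $x/q$ and $E_4/E_6$ lie in $1+q\Z[[q]]$.
On the disk $|q|\le\varepsilon_0:=e^{-4\pi}$ they are holomorphic and non-zero, and $x$ is a coordinate with $|x|<1$.
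Lemma \ref{lem: growth} and Cauchy's estimate on a disk of radius $1/m$ in $\tau$ give
\begin{equation}\label{eqn: derivatives}
|m^{-k}\partial^kX_j(\tau)|\le C\exp(2\pi my+Cm/y), \qquad y=\im\tau\ge2,\quad 0\le k<n.
\end{equation}

For $1\le k\le n$, write
$$
W_k=\det(\partial^iX_j)_{0\le i,j<k}=q^{\lambda_k}w_k(q), \qquad w_k(0)\ne0.
$$
By Lemma \ref{lem: valence} we have $\lambda_k=m(a_0+\cdots+a_{k-1})+o(m)$.
Moreover, $N^{n^2}w_k\in\Z[[q]]$.
Together with \eqref{eqn: derivatives} and the maximum principle, this gives
\begin{equation}\label{eqn: wk}
|w_k(0)|\ge N^{-n^2}, \qquad \max_{|q|\le\varepsilon_0}|w_k|\le e^{Cm}.
\end{equation}

Let $\cD=\partial^n+b_1\partial^{n-1}+\cdots+b_n$ be the operator with kernel $H$.
Its coefficients are invariant under $\SL(2,\Z)$, and so are rational functions of $x$.
Its solutions are algebraic in $x$, so it is Fuchsian.
Its singular points lie among $0$, $1/1728$, $\infty$, and the images of the zeros of $W_H$.
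Since $z(H)=O(1)$, the $b_k$ have bounded degree.
They have no pole at $x=0$.

\begin{lemma}\label{lem: limit}
After passing to a subsequence, $m^{-k}b_k$ converges locally uniformly on a punctured disk around $x=0$ to a function $\beta_k$ which is holomorphic at $0$.
Moreover,
$$
Y^n+\sum_{k=1}^n\beta_k(0)Y^{n-k}=\prod_{j=0}^{n-1}(Y-a_j).
$$
\end{lemma}
\begin{proof}
Write $w_k=g\prod_i(q-\zeta_i)$, where the $\zeta_i$ are the zeros in $|q|\le\varepsilon_0/2$.
By \eqref{eqn: wk} and Jensen's formula, at most $Cm/\log(\varepsilon_0/\varepsilon)$ of them lie in $|q|\le\varepsilon$, for any $\varepsilon\le\varepsilon_0/2$.
By the Borel--Carath\'eodory inequality, each derivative of $\log g$ is $O(m)$ on $|q|\le\varepsilon_0/4$.

Let $\Omega$ be the annulus $\varepsilon<|q|<2\varepsilon$, with $\varepsilon$ small and fixed.
The mean of $|q/(q-\zeta)|$ over $\Omega$ is at most $C$, and it is at most $C\sqrt\varepsilon$ when $|\zeta|\ge\sqrt\varepsilon$.
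Hence the mean of $|\partial\log w_k|$ is at most $Cm/\log(1/\varepsilon)$, with $C$ independent of $\varepsilon$.
For fixed $t\ge2$ we have
$$
|\partial^t\log W_k|\le C\Big(m+\sum_i|q-\zeta_i|^{-t}\Big)
$$
on $\Omega$.
Raising this to the power $3/(2t)<1$ gives a function with mean $O(m)$.
Thus $m^{-t}\partial^t\log W_k\to0$ in measure on $\Omega$.

Put $W_0=1$ and $\eta_j=\partial\log(W_{j+1}/W_j)$, so that
$$
\cD=(\partial-\eta_{n-1})\cdots(\partial-\eta_0).
$$
Let $\sigma>0$.
If $\varepsilon$ is small enough, then for large $m$ all of the inequalities $|\eta_j/m-a_j|<\sigma$ hold on three quarters of $\Omega$.
Now $(-1)^kb_k$ is the elementary symmetric function $\mathrm{e}_k(\eta)$ plus terms which involve derivatives of the $\eta_j$.
These terms have weight $k$ if $\partial^i\eta_j$ is given weight $i+1$.
It follows that for large $m$,
\begin{equation}\label{eqn: half}
|m^{-k}b_k-(-1)^k\mathrm{e}_k(a)|\le C\sigma \quad\text{on half of }\Omega.
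\end{equation}

Write $m^{-k}b_k=P/Q$ with polynomials of bounded degree, normalized so that the pair $(P,Q)$ has norm one.
Pass to a subsequence on which this pair converges.
The limit of $Q$ is non-zero by \eqref{eqn: half}.
Thus $m^{-k}b_k$ converges to a rational function $\beta_k$, locally uniformly away from finitely many points.
By \eqref{eqn: half}, $\beta_k$ takes values within $C\sigma$ of $(-1)^k\mathrm{e}_k(a)$ arbitrarily near $0$.
Since $\sigma$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The light characters near the cusp}\label{sec: 33}

Consider the function
$$
p(\tau)=\bigwedge_{j=0}^{r-1}\big(X_j,\ m^{-1}\partial X_j,\ \ldots,\ m^{1-n}\partial^{n-1}X_j\big),
$$
with values in $\bigwedge^r\C^n$, a space of dimension $\nu=\binom nr$.
Put $\lambda=\lambda_r=-rm+o(m)$.
Using an echelon basis for the span of the light characters, we see that $q^{-\lambda}p$ is a holomorphic function of $q$ on $|q|\le\varepsilon_0$.
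We have
$$
\partial p=mB(x)p,
$$
where $B$ is induced by the companion matrix of $Y^n+\sum m^{-k}b_kY^{n-k}$.

By Lemma \ref{lem: limit}, $B$ converges to a matrix $B_\infty$, and the eigenvalues of $B_\infty(0)$ are the sums of $r$ of the $a_j$.
Thus $-r$ is a simple eigenvalue, and the others are real and at least $-r+4\delta$, where $4\delta=a_r+1>0$.
By rescaling a Jordan basis, we may choose coordinates $p=(p_0,p')\in\C\oplus\C^{\nu-1}$ in which $B_\infty(0)+r$ is within $\delta/100$ of $\diag(0,\Lambda)$.
Here $\Lambda$ is real and diagonal with entries at least $4\delta$, and we use Euclidean norms.
There is then an $\varepsilon_1\le\varepsilon_0$ such that, on any compact subset of $0<|q|\le\varepsilon_1$ and for $m$ large,
\begin{equation}\label{eqn: near diagonal}
\|B+r-\diag(0,\Lambda)\|\le\frac\delta{50}, \qquad \Big\|\frac{E_6}{E_4}B+r-\diag(0,\Lambda)\Big\|\le\frac\delta{50}.
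\end{equation}
On such a set $p$ solves a regular linear differential equation, so it does not vanish.

\begin{lemma}\label{lem: cone}
There is an $\varepsilon$ with $0<2\varepsilon\le\varepsilon_1$ such that, on any compact subset of $0<|q|\le2\varepsilon$, we have $|p'|\le|p_0|$ for $m$ large.
\end{lemma}
\begin{proof}
Put $\tilde p=e^{2\pi irm\tau}p$, and move along a ray $\tau=\tau_0+ie^{i\varphi}t$ with $|\varphi|\le\pi/3$.
As long as \eqref{eqn: near diagonal} applies,
$$
\frac{d\tilde p}{dt}=-2\pi me^{i\varphi}\big(\diag(0,\Lambda)+R\big)\tilde p, \qquad \|R\|\le\delta/50.
$$
Where $|p'|\ge|p_0|$, this gives $\frac{d}{dt}\log|\tilde p'|\le-2\pi m\delta$.
Where $|p'|=|p_0|$, it also gives $\frac{d}{dt}\log|\tilde p_0|>-2\pi m\delta$.
Thus $p$ cannot leave the cone $|p'|\le|p_0|$ as $t$ increases.

Let $y_1$ be the height corresponding to $|q|=\varepsilon_1$.
By \eqref{eqn: derivatives}, we have $|\tilde p|\le e^{C_1m}$ at this height, for some constant $C_1>0$.
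Put $y_2=y_1+(C_1+1)/(2\pi\delta)$.
Up to a power of $m$, the Wronskian $W_r$ is a fixed linear form in $p$.
By \eqref{eqn: wk} and the maximum principle, there is therefore a point $\tau_2$ at height $y_2$ with $|\tilde p(\tau_2)|\ge e^{-o(m)}$.

If $p(\tau_2)$ were outside the cone, then $p$ would be outside it on the whole vertical segment from height $y_1$ to $\tau_2$.
This would give $|\tilde p(\tau_2)|\le\sqrt2e^{-m}$, which is false for large $m$.
So $p(\tau_2)$ lies in the cone.
Up to integer translation, the rays from $\tau_2$ reach every point of height at least $y_2+1$.
Such translations multiply $p$ by a scalar, so we may take $2\varepsilon=e^{-2\pi(y_2+1)}$.
\end{proof}

We fix this $\varepsilon$ from now on, and factor
\begin{equation}\label{eqn: factor}
q^{-\lambda}p_0=\Pi(q)\,g(q).
\end{equation}
Here $\Pi$ is a polynomial with all of its zeros in $|q|\le2\varepsilon$, and $g$ is holomorphic and non-zero on this disk with $g(0)=1$.

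\begin{lemma}\label{lem: Pi}
We have $\max_{|q|=\varepsilon}|\Pi|\le e^{o(m)}$.
\end{lemma}
\begin{proof}
Let $\Pi$ have degree $k$ and leading coefficient $\kappa$, and fix $0<\varepsilon'\le\varepsilon$.
By Lemma \ref{lem: cone}, all zeros of $\Pi$ lie in $|q|<\varepsilon'$ when $m$ is large.
The mean of $\log|q^{-\lambda}p_0|$ over $|q|=\varepsilon'$ is then $\log|\kappa|+k\log\varepsilon'$.
On this circle we have $|p_0|\ge|p|/\sqrt2\ge m^{-C}|W_r|$, and the mean of $\log|w_r|$ is at least $\log|w_r(0)|$.
Using \eqref{eqn: wk} for the lower bound and \eqref{eqn: derivatives} for the upper bound, we get
$$
-o(m)\le\log|\kappa|+k\log\varepsilon'\le\frac{Cm}{\log(1/\varepsilon')}+o(m),
$$
with $C$ independent of $\varepsilon'$.
The upper bound at $\varepsilon$ and the lower bound at $\varepsilon'$ give $k\log(\varepsilon/\varepsilon')\le Cm+o(m)$.
As $\varepsilon'$ is arbitrary, $k=o(m)$.
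The upper bound, again with $\varepsilon'$ arbitrary, now gives $\log|\kappa|\le o(m)$.
Finally, $|\Pi|\le|\kappa|$ on $|q|=\varepsilon$.
\end{proof}

\subsection{Approximation by algebraic functions}\label{sec: 34}

Put $Z=p'/p_0$.
For large $m$, this is a single-valued holomorphic function on the annulus $\varepsilon/2\le|q|\le2\varepsilon$, and $|Z|\le1$ there.

\begin{lemma}\label{lem: approximation}
There is a constant $C$ such that the following holds for large $m$.
Given integers $I\ge1$ and $1\le s\le m/C$, there is a space $\cA$ of continuous functions on the circle $|q|=\varepsilon$ with
$$
\dim\cA\le\nu I+Cs,
$$
such that $x^iM(Z)$ is within $C(Cs/m)^s$ of $\cA$ in the supremum norm, for every $0\le i<I$ and every monomial $M$ of degree at most $4\nu$.
\end{lemma}
\begin{proof}
Write $B$ in blocks according to $p=(p_0,p')$.
Then $Z$ satisfies the Riccati equation
$$
m^{-1}\partial Z=\Psi(x,Z):=B_{10}+B_{11}Z-B_{00}Z-(B_{01}Z)Z.
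$$
By \eqref{eqn: near diagonal}, the map $\Psi(x,Z)-\Lambda Z$ has norm and Lipschitz constant at most $\delta$ on the ball $|Z|\le1$.
Since $\|\Lambda^{-1}\|\le1/(4\delta)$, the contraction principle shows that for $|u|\le\delta$ the equation $\Psi(x,Z)=u$ has a unique solution $Z=\Phi(x,u)$ in this ball.
The map $\Phi$ is holomorphic, and it is $\delta^{-1}$-Lipschitz in $u$.

We first solve $t\,\partial Z=\Psi(x,Z)$ approximately, for a complex parameter $t$.
For $0\le k\le s$, let $\Omega_k$ be the annulus $\big|\log|q/\varepsilon|\big|\le(1-\frac{k}{2s})\log2$.
Cauchy's estimate gives a constant $C_2$ with $\sup_{\Omega_{k+1}}|\partial f|\le C_2s\sup_{\Omega_k}|f|$.
Put $t_0=\delta/(C_2s)$.
We may assume that $mt_0\ge2$.
For $|t|\le t_0$, the formulas
$$
Z^{(0)}=\Phi(x,0), \qquad Z^{(k+1)}=\Phi(x,t\,\partial Z^{(k)})
$$
define functions $Z^{(k)}$ on $\Omega_k$ which are holomorphic in $(q,t)$ and bounded by $1$.
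Since $Z=\Phi(x,m^{-1}\partial Z)$ on $\Omega_1$, induction gives
$$
\sup_{\Omega_k}\big|Z-Z^{(k)}|_{t=1/m}\big|\le2(mt_0)^{-k}.
$$
The function $M(Z^{(s)})$ is bounded by $1$ for $|t|\le t_0$.
At $t=1/m$, it therefore differs from its Taylor polynomial of degree $s-1$ by at most $2(mt_0)^{-s}$.
Let $\cA$ be the span of the coefficients of $t^k$ in $x^iM(Z^{(s)})$, for $k<s$ and all $i$ and $M$ as in the statement.
Then $\cA$ has the required approximation property.

It remains to bound $\dim\cA$.
By induction $Z^{(k+1)}-Z^{(k)}=O(t^{k+1})$, so the Taylor coefficients $Z_0,\ldots,Z_{s-1}$ of $Z^{(s)}$ satisfy
\begin{equation}\label{eqn: recurrence}
\Psi(x,Z_0)=0, \qquad \Psi'Z_k=\partial Z_{k-1}+\sum_{0<i<k}(B_{01}Z_i)Z_{k-i}.
\end{equation}
Here $\Psi'$ is the derivative of $\Psi$ in $Z$ at $Z_0$, which is invertible.
The first equation says that $(1,Z_0)$ is an eigenvector of $B$.
Its eigenvalue $\xi$ is simple because $\Psi'$ is invertible.
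By Cramer's rule, $Z_0$ is a rational expression of bounded degree in $\xi$ and the entries of $B$.

Let $\Sigma$ be the compact Riemann surface with function field $\C(x,\xi)$.
It has degree at most $\nu$ over the $x$-line.
Since the entries of $B$ have bounded degree, the poles of $\xi$ and the ramification points of $x$ are bounded in number, counting multiplicities.
Write $\cR(\fd)$ for the space of meromorphic functions on $\Sigma$ with poles bounded by a divisor $\fd$.
We may choose an effective divisor $\fd$ of bounded degree such that the entries of $B$, $Z_0$, and $(\Psi')^{-1}$ lie in $\cR(\fd)$, and such that $\partial\cR(k\fd)\subset\cR((k+1)\fd)$ for all $k\ge1$.

Induction using \eqref{eqn: recurrence} shows that the entries of $Z_k$ lie in $\cR((5k-2)\fd)$ for $k\ge1$.
Hence the elements of $\cA$ are restrictions of functions in
$$
\cR\big((5s+4\nu)\fd+I\,(x)_\infty\big),
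$$
where $(x)_\infty$ is the divisor of poles of $x$.
This space has dimension at most $\nu I+Cs$.
\end{proof}

\subsection{Integrality}\label{sec: 35}

Let $\cD_0=\partial^r+z_1\partial^{r-1}+\cdots+z_r$ be the operator which annihilates the light characters.
Let $s$ be the least integer which is at least $\log m$ and at least $\log\max_{|q|=\varepsilon}|\Pi|$.
By Lemma \ref{lem: Pi} we have $s=o(m)$.
Take $I=C_3s$, where $C_3$ is a fixed positive integer so large that the space in Lemma \ref{lem: approximation} has $\dim\cA\le2\nu I$.

\begin{lemma}\label{lem: determinant}
Fix a positive integer $A$.
For large $m$ and each $k$, there is a non-zero polynomial $Q_k(x,z)$, of degree less than $I$ in $x$ and at most $4\nu$ in $z$, such that
$$
\ord Q_k(x,z_k)\ge AI.
$$
\end{lemma}
\begin{proof}
By Cramer's rule, $z_k$ is up to sign the quotient by $W_r$ of an $r\times r$ minor of $(\partial^iX_j)_{0\le i\le r,\,0\le j<r}$.
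Multiply the numerator and denominator by $N^{n^2}q^{-\lambda}$.
This gives $z_k=v/u$ with $u,v\in\Z[[q]]$ and $u(0)\ne0$.
Since $r<n$, both $u$ and $v$ are linear forms in $q^{-\lambda}p$ with coefficients $O(m^{n^2})$.
By \eqref{eqn: factor}, each of them is $\Pi g$ times an affine function of $Z$ with coefficients $O(m^{n^2})$.

Consider the $J=(4\nu+1)I$ power series
$$
f_{il}=x^iu^{4\nu-l}v^l\in\Z[[q]], \qquad 0\le i<I,\quad 0\le l\le4\nu.
$$
It suffices to show that they are linearly dependent modulo $q^{AI}$.
If they are not, an echelon basis of their span has orders $k_1<\cdots<k_J<AI$.
Let $\Delta$ be the determinant whose rows list the coefficients of $q^{k_1},\ldots,q^{k_J}$ in the $f_{il}$.
Then $\Delta$ is a non-zero integer.
For an echelon basis the corresponding matrix is triangular, with the leading coefficients on the diagonal.
Since $g(0)=1$, it follows that $\Delta$ is unchanged when every $f_{il}$ is replaced by $g^{-4\nu}f_{il}$.

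The function $g^{-4\nu}f_{il}$ is holomorphic on $|q|\le\varepsilon$.
On the boundary circle it equals $\Pi^{4\nu}x^i$ times a polynomial in $Z$ of degree at most $4\nu$, with coefficients at most $m^C$.
By Lemma \ref{lem: approximation} and the choice of $s$, we may write it there as $f'_{il}+f''_{il}$ with
$$
f'_{il}\in\Pi^{4\nu}\cA, \qquad |f'_{il}|\le e^{Cs}, \qquad |f''_{il}|\le e^{Cs}(Cs/m)^s.
$$
Express the entries of $\Delta$ as Cauchy integrals over this circle.
This multiplies the bounds by at most $\varepsilon^{-AI}\le e^{Cs}$, where $C$ now depends on $A$.

Expand $\Delta$ by linearity in each row.
Since $\dim\cA<J/2$, a non-zero term must take at least half of its rows from the $f''_{il}$.
Therefore
$$
|\Delta|\le2^JJ!\,e^{CsJ}(Cs/m)^{sJ/2}.
$$
As $J=O(s)$ and $s/m\to0$, the right-hand side is less than $1$ for large $m$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complement}]
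Apply Lemma \ref{lem: determinant} with a constant $A>1$ to be chosen below.
Factor $Q_k$ into linear factors in $z$ over the field of Puiseux series in $x$.
Its leading coefficient has order less than $I$, so it has a root $\zeta_k$ with
\begin{equation}\label{eqn: close}
\ord(z_k-\zeta_k)\ge\frac{(A-1)I}{4\nu}.
\end{equation}
Put $\cD_1=\partial^r+\zeta_1\partial^{r-1}+\cdots+\zeta_r$.
We claim that $\cD_1$ is a right factor of $\cD$.

The coefficients of the remainder on right division of $\cD$ by $\cD_1$ are universal differential polynomials in the $b_k$ and the $\zeta_k$.
They vanish when the $\zeta_k$ are replaced by the $z_k$.
The $b_k$ and $z_k$ have non-negative order, and $\partial$ does not lower orders.
By \eqref{eqn: close}, the coefficients of the remainder have order at least $(A-1)I/(4\nu)$.

On the other hand, these coefficients are meromorphic functions on the Riemann surface of $\C(x,\zeta_1,\ldots,\zeta_r)$, which has degree at most $(4\nu)^r$ over the $x$-line.
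By the bounds on the degrees of the $Q_k$, this surface has $O(I)$ ramification points, and each $\zeta_k$ has $O(I)$ poles.
So each coefficient has at most $C_4I$ poles, where $C_4$ does not depend on $A$.
Choose $A$ with $(A-1)/(4\nu)>C_4$.
A non-zero coefficient would then have more zeros than poles, which proves the claim.

Let $F$ be the solution space of $\cD_1$ on a half-plane $\im\tau\gg0$.
By the claim, $F$ is an $r$-dimensional subspace of $H$.
By \eqref{eqn: close}, the operators $\cD_0$ and $\cD_1$ have the same indicial polynomial at $x=0$.
Its roots are the orders of an echelon basis for the span of the light characters.
They are at least $-m$ and have sum $\lambda=-rm+o(m)$, so each of them is $-m+o(m)$.
The order of a non-zero element of $F$ is one of these roots, whereas elements of $K$ have order at least $a_rm-o(m)$.
Hence $H=F\oplus K$ for large $m$.

Finally, we count the zeros of $W_F$.
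The Wronskian $W$ of $F$ with respect to $\partial$ differs from $W_F$ by a power of $E_4/E_6$, and it satisfies $\partial W/W=-\zeta_1$.
By analytic continuation, $Q_1(x,-\partial W/W)=0$ on $\bbH$.
A zero of $W_F$ at a non-elliptic point is a pole of $\partial W/W$, so the leading coefficient of $Q_1$ vanishes there.
Thus the zeros of $W_F$ lie over at most $I+2$ values of $x$.
Their multiplicities are bounded, because a non-zero element of $H$ vanishes to order at most $n-1+z(H)$ at any point of $\bbH$.
Therefore $z(F)=O(I)=o(m)$.
By Lemma \ref{lem: valence} we have $\deg F\to0$.
Since $\deg$ takes finitely many values, $F$ is balanced for large $m$.
\end{proof}

\section{Constraints on the modular tensor category}\label{sec: 4}

\subsection{Cosets of twists}\label{sec: 41}

We keep the sequence of Section \ref{sec: 3}, and let $F$ be as in Theorem \ref{thm: complement}.

\begin{lemma}\label{lem: splitting}
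Every balanced subspace $E$ satisfies $E=(E\cap F)\oplus(E\cap K)$.
In particular, $F$ is the only balanced complement of $K$, and $F|T=F$.
\end{lemma}
\begin{proof}
Since $E+F$ contains a complement of $K$, we have
$$
\dim\big((E+F)\cap K\big)=\dim(E+F)-\dim F=\dim E-\dim(E\cap F).
$$
By Lemma \ref{lem: lattice}, $(E+F)\cap K=E\cap K$.
This gives the decomposition, and uniqueness follows.
As $K|T=K$, the space $F|T$ is also a balanced complement of $K$.
\end{proof}

\begin{theorem}\label{thm: coset}
Suppose that $\cC$ is realized by a sequence of positive strongly rational VOAs with $\ell$ bounded and $c\to\infty$.
Then the set of twists of $\cC$ contains a coset of the group of $p$-th roots of unity, for some prime $p$.
\end{theorem}
\begin{proof}
For $\gamma\in G$, let $P_\gamma$ be the projection of $H$ onto $F|\gamma$ along $K|\gamma$.
The non-zero simultaneous eigenspaces of the $P_\gamma$ are linearly independent, and they are permuted by $G$.

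Let $E$ be a minimal non-zero balanced subspace of $F$.
Applying Lemma \ref{lem: splitting} to $E|\gamma^{-1}$ gives
$$
E=(E\cap F|\gamma)\oplus(E\cap K|\gamma).
$$
The first summand is balanced by Lemma \ref{lem: lattice}, so it is $0$ or $E$.
Thus $E$ lies in a simultaneous eigenspace $U$, and $U\subset F$.
If $U$ were stable under $G$, then every $E|\gamma$ would meet $K$ trivially.
By \eqref{eqn: weight} we would have $\deg E=-|G|\dim E<0$, a contradiction.

So $G$ permutes the simultaneous eigenspaces non-trivially.
The conjugates of $T$ generate $G$, so $T$ has a cycle of some length $w>1$.
On the direct sum of the spaces in this cycle, $T$ is conjugate to $e^{2\pi i/w}T$.
Its spectrum therefore contains a coset of the $w$-th roots of unity.
The eigenvalues of $T$ on $H$ are among the numbers $e^{-2\pi im}\theta_j$, so any prime $p$ dividing $w$ will do.
\end{proof}

\subsection{Fermions}\label{sec: 42}

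\begin{theorem}\label{thm: fermion}
Suppose that no non-trivial simple object of $\cC$ has twist $1$.
Suppose also that $\cC$ is realized by a sequence of positive strongly rational VOAs with independent characters, $\ell$ bounded, and $c\to\infty$.
Then $\cC$ has a fermion $\psi$ such that, along a subsequence,
$$
\frac{h_j}{c}\longrightarrow\begin{cases}0&\text{if $M_j$ braids trivially with $\psi$,}\\ \frac18&\text{otherwise.}\end{cases}
$$
\end{theorem}
\begin{proof}
Since the characters are independent, the limit $a_j=a_{j'}$ is defined for every $j\in\Irr$.
The map $(f_j)\mapsto\sum_{j\in\Irr}f_j\ch_j$ identifies $H$ with the space of vectors in $\C^{\Irr}$ satisfying $f_j=f_{j'}$.
The operators $N_a+N_{a'}$ act on this space.

By Lemma \ref{lem: fusion} with $\mu=0$, the light modules are the simple objects of a fusion subcategory $\cL$.
Since $r<n$, we have $\cL\ne\cC$.
Call $j$ and $l$ equivalent if $M_l\subset M_i\boxtimes M_j$ for some $i\in\cL$.
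In an equivalence class, choose $j$ with $h_j$ minimal and apply Lemma \ref{lem: fusion} with $\mu=h_j$.
This gives $h_l-h_j=o(m)$ for every $l$ in the class.
Thus $a_j$ is constant on equivalence classes.

We next show that $F$ is the span of the light characters.
Let $a\in\cL$.
By \eqref{eqn: curve} and the previous paragraph, every $G$-conjugate of $N_a+N_{a'}$ preserves every $H^t$.
Add a scalar to make $N_a+N_{a'}$ invertible.
By \eqref{eqn: weight}, the resulting operator preserves degrees of subspaces.
It also preserves $K$, so it preserves $F$ by the uniqueness in Lemma \ref{lem: splitting}.
Hence $F$ is stable under $N_a+N_{a'}$.

Both $F$ and $K$ are stable under $T$.
By the hypothesis on twists, the eigenvalue of $T$ on $X_0$ does not occur in $K$, and so $X_0\in F$.
Thus $2\ch_a=(N_a+N_{a'})X_0\in F$ for every $a\in\cL$.
Comparing dimensions, we see that $F$ is the span of the light characters.

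Now apply Lemma \ref{lem: splitting} to the balanced space $F|S$, which contains $X_0|S=\sum_jS_{0j}\ch_j$.
The component of this vector in $F$ is $v=\sum_{j\in\cL}S_{0j}\ch_j$, and so $v\in F|S$.
Since $S^2$ acts trivially on $H$, we have $v|S\in F$.
By \eqref{eqn: muger}, $v|S$ is a non-zero multiple of $\sum_{k\in\cL'}d_k\ch_k$.
Therefore $\cL'\subset\cL$, and $\cL'$ is symmetric.
It is non-trivial because $\cL''=\cL\ne\cC$.

In a symmetric ribbon category the twists are $\pm1$ and are multiplicative.
Thus all non-trivial simple objects of $\cL'$ have twist $-1$, and the product of any two of them is a multiple of $\mathbf{1}$.
It follows that $\cL'$ has exactly one non-trivial simple object $\psi$, and that $\psi$ is a fermion.
As $\cL=\cL''$, the light modules are exactly those which braid trivially with $\psi$.

It remains to treat the heavy modules.
If $M_j$ and $M_l$ are heavy, then $M_l\boxtimes M_j'$ braids trivially with $\psi$.
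So $j$ and $l$ are equivalent, and every heavy module has $a_j=a_r$.
By the Verlinde formula, $F|S$ and $K|S$ are the $+1$ and $-1$ eigenspaces of $N_\psi$.
For $j\in\cL$ we have $\theta_{\psi\boxtimes j}=-\theta_j$, so $T$ anticommutes with $N_\psi$ on $F$.
The space $E=F\cap(F|S)$ is balanced and contains $v\ne0$, and it satisfies
$$
E|S=E|T^2=E, \qquad E|T=F\cap(K|S), \qquad E|TS\subset K.
$$
The subgroup $\langle S,T^2\rangle$ has index three in $G$, with right coset representatives $1$, $T$, and $TS$.
Hence
$$
0=\deg E=\tfrac13|G|\,(-1-1+a_r)\dim E.
$$
Thus $a_r=2$, and $h_j/c\to(a_r+1)/24=\frac18$ for every heavy module.
\end{proof}

The VOAs $B_{k,1}$ have $c=k+\frac12$ and conformal dimensions $0$, $\frac12$, and $c/8$, so the situation of Theorem \ref{thm: fermion} does occur.

\subsection{Main result}\label{sec: 43}

\begin{theorem}\label{thm: main}
Let $\cC$ be a modular tensor category, and let $\mathcal{V}$ be a collection of positive strongly rational VOAs with $\Rep(V)\cong\cC$ and bounded Wronskian index.
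Suppose that one of the following holds.
\begin{enumerate}
\item There is no prime $p$ for which the set of twists of $\cC$ contains a coset of the group of $p$-th roots of unity.
\item The members of $\mathcal{V}$ have independent characters, and $\cC$ has no fermion and no non-trivial simple object of twist $1$.
\end{enumerate}
Then the members of $\mathcal{V}$ have bounded central charge and finitely many character vectors.
\end{theorem}
\begin{proof}
The central charge is bounded by Theorem \ref{thm: coset} in the first case, and by Theorem \ref{thm: fermion} in the second.
As $c$ is positive and is determined mod $8$, it takes finitely many values.

Fix one of them.
Each character is a modular function for $\Gamma(N)$ which is holomorphic on $\bbH$, and all of its translates under $G$ have order at least $-m$.
By the valence formula, it is determined by its coefficients up to $q^{|G|m}$.
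These are non-negative integers, and Lemma \ref{lem: growth} bounds them in terms of $\cC$ and $c$.
So there are finitely many possibilities for each character.
\end{proof}

\end{document}
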